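# A proof of the Bollobás–Leader conjecture on subsequence sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Leader conjectured in 1999 that a zero-sum free sequence of length $n+k$ over $C_n\oplus C_n$ has at least $(k+2)n-1$ distinct nonempty subsequence sums. We prove this for all $n$ and $k$. This determines the minimum number of subsequence sums of a zero-sum free sequence of each length over every finite abelian group of rank two.

## 1. Introduction

Sequences are finite and unordered, and repeated terms are treated as separate occurrences. We write $\sigma(S)$ for the sum of a sequence $S$, and $\Sigma(S)$ for the set of sums of its subsequences, **including the empty sum**. A sequence is *zero-sum free* if no nonempty subsequence has sum $0$.

**Conjecture** (Bollobás and Leader [1]; see also [5]). If $0\le k\le n-2$ and $S$ is a zero-sum free sequence of length $n+k$ over $C_n\oplus C_n$, then $|\Sigma(S)|\ge (k+2)n$.

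**Previous results.** The bound is known, in all finite abelian groups of exponent $n$, for

- $k=0$ (Gao and Leader [4] when $\gcd(n,6)=1$, and Sun [13] in general);
- $k=1$ (Gao, Li, Peng and Sun [5]);
- $k=2$ (Yuan [15]);
- $k=3$ (Peng, Li, Liu and Huang [11]).

The case $k=n-2$ follows from the value of the Davenport constant [9]. For prime $n$, the remaining cases follow from Matomäki's proof [8] of a conjecture of Martin, Peilloux and Wong [7]. To my knowledge, for general $n$ the conjecture was open except near the two ends of the range of $k$.

**New results.** Put
$$f_n(N)=n(N+2-n),\qquad F_n(N)=\max\{N+1,\ f_n(N)\}.$$
Thus $F_n(N)=N+1$ for $N\le n-1$, and $F_n(N)=f_n(N)$ for $N\ge n-1$.

**Theorem 1.** *Let $G$ be a finite abelian group of rank at most two, and let $n\ge1$ satisfy $nG=0$. Every zero-sum free sequence $S$ over $G$ satisfies $|\Sigma(S)|\ge F_n(|S|)$. In particular, the Bollobás–Leader conjecture is true.*

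The bound is sharp for every possible length. Indeed, let $G=\langle e_1\rangle\oplus\langle e_2\rangle$, with orders $n_1\mid n$. Equality holds for $e_2^N$ when $N\le n-1$, and for $e_2^{n-1}e_1^{N-n+1}$ when $n\le N\le n+n_1-2$. We do not treat groups of higher rank.

The induction needs a stronger statement.

**Theorem 2.** *In Theorem 1, suppose also that the Sylow $2$-subgroup of $G$ is cyclic. Then there is a subgroup $H\subseteq\Sigma(S)$ such that*
$$|\Sigma(Sz)|\ge F_n(|S|+1)\qquad\text{for all } z\in G\setminus H .$$

We call such an $H$ a *core* of $S$ for $(G,n)$. The sequence $Sz$ need not be zero-sum free. Theorem 2 for $(G,n)$ implies Theorem 1 for $(G,n)$: if $Sz$ is zero-sum free, then $-z\notin\Sigma(S)$, so $z\notin H$.

**Method.** We adapt the decomposition that Yang [14, Lemmas 3.1 and 3.2] uses to study additive bases. It refines the classical inductive method [9]. One removes short blocks with sum in $K=pG$, while keeping a remainder whose sums cover $G/K\cong C_p^2$. One then exploits pairs of distinct sums lying in the same coset of $K$.

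Here we count the cosets containing such a pair, and Theorem 2 for $K$ makes each of them contribute as much as an extra block would. Cores extend to all lengths the idea behind van Emde Boas's invariant $\nu(G)$; see [6].

## 2. Tools

We write $S\setminus T$ for $S$ with the subsequence $T$ removed. A *period* of a set $A$ is an element $z$ with $A+z=A$.

If $S_1$ is a sequence over a subgroup $G_1$, then
$$|\Sigma(S_1W)|\ge|\Sigma(S_1)|\cdot|\Sigma(W\bmod G_1)|. \tag{1}$$
We also have
$$(b+1)F_n(a)\ge F_n(a+b)\qquad(a\ge0,\ 0\le b\le n-1). \tag{2}$$
For $a\ge n-1$ this holds because $F_n(a)\ge n$. For $a\le n-1$, use $(a+1)(b+1)\geq a+b+1$ and $(a+1)(b+1)-f_n(a+b)=(n-1-a)(n-1-b)$.

We use the Cauchy–Davenport theorem in the following form. If $\emptyset\neq A\subseteq C_p$ and $E$ consists of nonzero elements of $C_p$, then $|A+\Sigma(E)|\ge\min\{p,|A|+|E|\}$.

In Sections 2–4, $p$ is an odd prime and $V=C_p^2$. We write $[k]$ for the residue of $k$ in $\{0,\dots,p-1\}$. A *line* is a subgroup $\ell$ of order $p$. An element is *on* $\ell$ if it lies in $\ell\setminus\{0\}$, and *off* $\ell$ if it is not in $\ell$. A sequence $Q$ over $V$ is

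- *regular* if it has no zero term and at most $p-1$ terms on each line;
- *full* if $\Sigma(Q)=V$, and it *misses* the points of $V\setminus\Sigma(Q)$;
- *short* if $1\le|Q|\le p$.

By Cauchy–Davenport, a sequence with at least $p-1$ terms on a line and at least $p-1$ terms off it is full. We quote four results about sequences over $V$.

**(O)** (Olson [9].) Any $2p-1$ terms contain a nonempty zero-sum subsequence. Any $3p-2$ terms contain a short one. Consequently, a zero-sum free sequence of length $2p-2$ is full.

**(P)** (Peng [10].) A regular sequence of length at least $2p-1$ is full.

**(M)** (Matomäki [8].) A regular sequence $Q$ with $|Q|\le2p-3$ satisfies $|\Sigma(Q)|\ge p(|Q|+2-p)$. (For $|Q|<p$ this follows from the elementary bound $|\Sigma(Q)|\geq|Q|+1$.)

**(I)** Let $1\le r\le p-1$. Suppose that $|Q|=2p-2+r$ and that $Q$ has no nonempty zero-sum subsequence of length at most $2p-1-r$. Then some element occurs $p-1$ times in $Q$. If $r=p-1$, then
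$$Q=(e_1e_2e_3)^{p-1},\qquad e_3=xe_1+e_2,\qquad 1\le x\le p-1, \tag{3}$$
for a basis $(e_1,e_2)$ of $V$.

The cases $r=1$ and $r=p-1$ of (I) are Properties B and C, completed by Reiher [12]; see also [3]. The other cases were completed by Ebert and Grynkiewicz [2], whose introduction states all cases.

**Lemma 3.** *A regular sequence of length $2p-2$ misses at most one point. A regular sequence of length $2p-3$ with at most $p-2$ terms on each line misses at most two points.*

*Proof.* Suppose that $Q$ misses distinct points $x,y$. Let $Q'$ be $Q$ with the term $x-y$ adjoined. Then $Q'$ misses $x$.

In the first case, $Q$ is not full, so it has at most $p-2$ terms on each line. Hence $Q'$ is regular, contradicting (P).

In the second case, $Q'$ is regular and also misses $\sigma(Q')-x=\sigma(Q)-y$. The first case gives $x+y=\sigma(Q)$. This cannot hold for all pairs among three distinct points. ∎

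## 3. Counting double points

Let $\Gamma$ be a finite abelian group and $\pi:\Gamma\to V$ a homomorphism. A bar denotes the image under $\pi$. The words *on*, *off*, *regular*, *full* and *misses* always refer to images in $V$.

For $A\subseteq\Gamma$, put
$$\mu_A(c)=\min\{2,|A\cap\pi^{-1}(c)|\},\qquad \psi(A)=\sum_c\mu_A(c).$$
Call $c$ a *double point* of $A$ if $\mu_A(c)=2$. Call a sequence $E$ *flat* if $\pi$ is injective on the subgroup $\langle E\rangle$ generated by its terms. Once a line $\ell$ is fixed, its cosets are called *rows*.

These definitions and the next lemma apply equally when the target of $\pi$ is $C_p$, regarded as a single line.

**Lemma 4.** *Let $A\ne\emptyset$ lie over one row, and let all terms of $E$ be on $\ell$. Suppose that $A+\Sigma(E)$ contains a translate of $\Sigma(E')$ for some non-flat sequence $E'$. (This holds if $E$ is not flat.) Then*
$$\psi(A+\Sigma(E))\ge\min\{2p,\ \psi(A)+|E|\}.$$

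*Proof.* Starting with $A$, add sets $\{0,g\}$ for unused terms $g$ of $E$, as long as some choice increases $\psi$. If all terms get used, we are done.

Otherwise, let $A'$ be the set reached and let $g$ be any unused term. Since $\mu_{A'+\{0,g\}}(c)\ge\max\{\mu_{A'}(c),\mu_{A'}(c-\bar g)\}$, the function $\mu_{A'}$ is constant on the row. If it equals $2$, we are done.

If it equals $1$, then $|A'|=p$ and every unused term is a period of $A'$. So $A'=A+\Sigma(E)$ is a coset of $\langle g\rangle$, and $\pi$ is injective on $\langle g\rangle$. This forces $\langle E'\rangle\subseteq\langle g\rangle$, a contradiction. ∎

**Lemma 5.** *Let $Q$ be a regular sequence over $\Gamma$ of length $2p-2$ that is not full. If $\Sigma(Q)$ has no double point, then $Q$ is flat.*

*Proof.* By Lemma 3, $Q$ misses exactly one point $c_0$. It has at most $p-2$ terms on each line. For $c\ne c_0$, let $s(c)$ be the element of $\Sigma(Q)$ over $c$.

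For a term $g$ of $Q$, the sequence $Q\setminus g$ misses $c_0$ and $c_0-\bar g$. By Lemma 3 it misses nothing else. Therefore
$$s(c+\bar g)=s(c)+g\qquad\text{whenever } c,\ c+\bar g\ne c_0 .$$
Following a coset of $\langle\bar g\rangle$ that avoids $c_0$ gives $pg=0$.

Choose terms $g,g'$ with independent images. The set $V\setminus\{c_0\}$ is connected by steps $\pm\bar g,\pm\bar g'$, and $s(0)=0$. Hence $\Sigma(Q)\subseteq\langle g,g'\rangle$. This group has order at most $p^2$ and maps onto $V$, so $Q$ is flat. ∎

Call a regular sequence $R$ of length $2p-2+r$ **$r$-admissible** if either

1. $0\le r\le p-2$ and at least $r+1$ terms of $R$ are on one line, or
2. $r=p-1$ and $\bar R$ has no short zero-sum subsequence.

**Proposition 6.** *Let $R$ be an $r$-admissible sequence that is zero-sum free in $\Gamma$. Let $z\in\Gamma$ have $\bar z\ne0$, and suppose that $z$ is not a period of $\Sigma(R)$. Then $Rz$ is full, and $\Sigma(Rz)$ has at least $p(r+1)$ double points.*

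*Proof.* Put $Q=Rz$ and $s=r+1$. The sequence $Q$ is full, because $R$ misses at most one point and $\bar z\neq0$. It remains to show that $\psi(\Sigma(Q))\ge p^2+ps$.

The sequence $Q$ is not flat. Otherwise $\bar R$ would be zero-sum free, hence full by (O). Then $\Sigma(R)=\langle Q\rangle$ would have period $z$.

We will use the following consequence twice.

> $(\ast)$ Write $Q=Q_\ell W$, where $Q_\ell$ consists of the terms on a line $\ell$. Suppose that $Q_\ell$ is nonempty and flat, and put $L=\langle Q_\ell\rangle$. Then over at least $\min\{p,|W|+1-p\}$ rows, $\Sigma(W)$ meets two or more cosets of $L$.

Indeed, $W$ is not flat for the map $\Gamma/L\to V/\ell$, since otherwise $|\langle Q\rangle|\le p^2$ and $Q$ would be flat. Now apply Lemma 4 to this map with $A=\{0\}$.

**Part A: $r\le p-2$.** If $p-1$ terms of $R$ are on $\langle\bar z\rangle$, let $\ell=\langle\bar z\rangle$. Otherwise let $\ell$ be a line carrying at least $s$ terms of $R$. Write $Q=Q_\ell W$ as above, and put $a=|Q_\ell|$, so that $s\le a\le p$.

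Choose a subsequence $E$ of $Q_\ell$ of length $s$, and put $Q_0=Q\setminus E$. Then $Q_0$ is regular of length $2p-2$, so it misses at most one point.

*Suppose that $Q_\ell$ is not flat.* Let $A_1,\dots,A_p$ be the parts of $\Sigma(Q_0)$ over the rows. Each $A_i+\Sigma(E)$ contains a translate of $\Sigma(Q_\ell)$. Since $s\le p-1$, Lemma 4 gives
$$\psi(\Sigma(Q))\ge ps+\sum_i\min\{p+1,\psi(A_i)\}.$$
The last sum is at least $p^2$ if $Q_0$ is full or $\Sigma(Q_0)$ has a double point.

In the remaining case, $Q_0$ is flat by Lemma 5. So some term $g$ of $E$ lies outside $\langle Q_0\rangle$. The sets $\Sigma(Q_0)$ and $g+\Sigma(Q_0)$ are disjoint, and each maps onto $p^2-1$ points. Hence $\psi(\Sigma(Q))\ge2p^2-2\ge p^2+ps$.

*Suppose that $Q_\ell$ is flat.* Put $L=\langle Q_\ell\rangle$. If $a=p$, then $z\in L=\Sigma(Q_\ell\setminus z)$ is a period of $\Sigma(R)$, which is excluded. So $\alpha=p-1-a\ge0$. We have $s+\alpha\le p-1$ and $|W|=p-1+s+\alpha$.

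Take $s+\alpha$ rows as in $(\ast)$. Over each of them, split the part of $\Sigma(W)$ into nonempty sets $A_1,A_2$ that meet no common coset of $L$. Put $D_i=\pi(A_i+\Sigma(Q_\ell))$. Every point of $D_1\cap D_2$ is a double point of $\Sigma(Q)$.

By Cauchy–Davenport, $|D_i|\ge p-\alpha$, so $|D_1\cap D_2|\ge p-2\alpha$. If $2(s+\alpha)\le p$, the number of double points is therefore at least
$$(s+\alpha)(p-2\alpha)=ps+\alpha(p-2s-2\alpha)\ge ps.$$

Now let $2(s+\alpha)\ge p+1$. Write $D_i=D_i'+\Sigma(\bar E)$, where $D_i'=\pi(A_i+\Sigma(Q_\ell\setminus E))$. The union $D_1'\cup D_2'$ is the intersection of $\Sigma(\bar Q_0)$ with the row. It has $p-\varepsilon$ points, where $\varepsilon\in\{0,1\}$, and $\varepsilon=1$ for at most one row.

If some $D_i$ is the whole row, then $|D_1\cap D_2|\ge p-\alpha$. Otherwise $|D_i|\ge|D_i'|+s$ for both $i$. In either case,
$$|D_1\cap D_2|\ge\min\{p-\alpha,\ 2s-\varepsilon\}.$$
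If $p-\alpha\le2s-1$, the total is at least $(s+\alpha)(p-\alpha)=ps+\alpha(p-s-\alpha)\ge ps$. Otherwise it is at least $2s(s+\alpha)-1\ge ps$.

**Part B: $r=p-1$.** We must show that every point is double. By (I), $\bar R$ has the form (3). Write $R=R_1R_2R_3$ accordingly.

Suppose that some $R_i$ is flat. Put $\ell=\langle e_i\rangle$ and $L=\langle R_i\rangle=\Sigma(R_i)$. If $\bar z\notin\ell$, then $(\ast)$ applies to all $p$ rows, and we are done. If $\bar z\in\ell$, then $z\notin L$, so every point of $\ell$ is double for $L+\{0,z\}$. The other terms translate this set to every row.

So assume that no $R_i$ is flat. If some $R_i$ has distinct terms $g,g'$, then every point is double for $\{g,g'\}+\Sigma(R\setminus R_i)$. We may therefore assume that $R_i=g_i^{p-1}$, with $pg_i\ne0$, for $i=1,2,3$.

Let $X$ be the set of points that are not double for $\Sigma(R)$. Since $\bar z\ne0$, it suffices to prove $|X|\le1$. The sequence $R_2R_3$ is full, so Lemma 4 with $E=R_1$ shows that each coset of $\langle e_1\rangle$ contains at most one point of $X$. It remains to exclude points $c=c_1e_1+ye_2\in X$ with $0\le y\le p-2$.

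For $0\le j\le p-1$, put
$$k_j=[c_1-jx],\qquad T_j=g_1^{k_j}g_2^{[y-j]}g_3^{\,j}.$$
All the sums $\sigma(T_j)$ lie over $c$, so they are equal. As $R$ is zero-sum free, no $T_j$ is a proper subsequence of another. Hence $k_{y+1}<k_y$ and $k_{p-1}<k_0$. This gives $k_{y+1}-k_y=-x$ and $k_0-k_{p-1}=p-x$.

With $d=g_3-g_2-xg_1$, we obtain
$$0=\sigma(T_{y+1})-\sigma(T_y)=d+pg_2,\qquad 0=\sigma(T_0)-\sigma(T_{p-1})=d+pg_1-pg_3.$$
Choose $j\in\{0,\dots,p-2\}\setminus\{y\}$. Then $0=\sigma(T_{j+1})-\sigma(T_j)$ equals $d$ or $d+pg_1$. So $pg_2=0$ or $pg_3=0$, a contradiction. ∎

## 4. An exchange lemma

**Lemma 7.** *Let $1\le r\le p-2$. Let $Z$ be a sequence over $V$ of length at least $3p-2+r$, with at least $r+1$ terms on some line. Then $Z$ has a short zero-sum subsequence $T$ such that $Z\setminus T$ has either a short zero-sum subsequence or at least $r+1$ terms on some line.*

*Proof.* Suppose not. Then deleting any $r+1$ terms on a line from $Z$ leaves a sequence with no short zero-sum subsequence. By (O) and (I), that sequence has length $3p-3$ and the form (3).

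Thus $Z=(e_1e_2e_3)^{p-1}E$ with $|E|=r+1$. Deleting $e_1^{r+1}$ instead shows that $e_1^{p-2-r}E=e_4^{p-1}$ for some $e_4\ne e_2,e_3$. If $e_4=e_1$, then $T=e_1^p$ satisfies the lemma. Therefore
$$r=p-2,\qquad Z=(e_1e_2e_3e_4)^{p-1}.$$
The $e_i$ are pairwise independent, and every short zero-sum subsequence contains all four of them. Moreover, every short zero-sum subsequence has length exactly $p$. Otherwise its complement would have at least $3p-3$ terms, no short zero-sum subsequence, and no element of multiplicity $p-1$, contradicting (O) or (I).

*Claim. For any labelling of the four elements with $e_3=xe_1+e_2$, we have $x\not\equiv\pm1\pmod p$ and $e_4=e_2+e_3$.*

Write $e_4=\gamma e_1+ye_2$ with $1\le y\le p-1$. For $0\le j\le p-y$, put $k_j=[-\gamma-jx]$. Then
$$e_1^{k_j}e_2^{p-y-j}e_3^{\,j}e_4$$
is a zero-sum subsequence of length $k_j+p-y+1$, so $k_j\ge y-1$. The $p-y+1$ numbers $k_j$ are distinct. Hence they fill the interval $J=\{y-1,\dots,p-1\}$.

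The subsequence with $k_j=y-1$ is short, so it contains all four elements. Thus $y\ge2$ and $0<j<p-y$. It follows that $|J|\ge3$ and that $[y-1\pm x]\in J$. Since $y-2\notin J$, we get $x\not\equiv\pm1$.

An arithmetic progression in $C_p$ with between $2$ and $p-2$ terms determines its difference up to sign. The set $J$ is a progression with difference $1$ and also with difference $x$. Hence $|J|=p-1$ and $y=2$. The omitted residue is then $0=[-\gamma-(p-1)x]$, so $\gamma\equiv x$. This proves the claim.

Apply the claim to the original labelling, and then to the labelling $(e_2,e_3,e_4,e_1)$. The latter has $x=1$, a contradiction. ∎

## 5. Proof of Theorem 2

We use induction on $|G|$, for all $n$ with $nG=0$ simultaneously. Thus both theorems are available for proper subgroups of $G$. Put $N=|S|$.

### 5.1. Reductions

The partial sums of $S$ are distinct, so $|\Sigma(S)|\ge N+1$. If $N\le n-2$, the group of periods of $\Sigma(S)$ is a core. If $\Sigma(S)=G$, then $G$ is a core. We may therefore assume that $N\ge n-1$ and that $G$ is not cyclic.

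Let $p$ be the **smallest** prime for which the Sylow $p$-subgroup of $G$ is not cyclic. Then $p$ is odd. Put
$$K=pG,\qquad V=G/K\cong C_p^2,\qquad m=n/p,$$
and let $\pi:G\to V$ be the quotient map. We have $mK=0$. By the choice of $p$, the group $K$ is cyclic if $m<p$.

*The case $m=1$.* Here $G=V$, and we use Olson's group algebra method (compare [6, Theorem 3.5]). In $\mathbb F_p[V]$, a product of $2p-1$ factors $1-X^g$ vanishes, and so does a product of $p$ such factors from one line.

Let $\Pi$ be the product of $1-X^g$ over the terms of $S$. Its constant coefficient is $1$. So the subgroup $H=\{z:X^z\Pi=\Pi\}$ lies in the support of $\Pi$, and hence in $\Sigma(S)$.

For $z\notin H$, the element $\Pi'=(1-X^z)\Pi$ is nonzero. Hence $Sz$ is regular and $|Sz|\le2p-2$. If $|Sz|\le2p-3$, apply (M). If $|Sz|=2p-2$, then every $1-X^g$ annihilates $\Pi'$. So $\Pi'$ has support $V$, and $\Sigma(Sz)=V$. Thus $H$ is a core.

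From now on, $m\ge2$.

*Few terms off a line.* Suppose that only $b\le p-2$ terms of $S$ are off some line $\ell$. Let $S_1$ consist of the terms in $G_1=\pi^{-1}(\ell)$, and let $H$ be a core of $S_1$ for $(G_1,n)$. By (1) and Cauchy–Davenport,
$$|\Sigma(Sz)|\ge\begin{cases}(b+1)F_n(N-b+1),&z\in G_1\setminus H,\\ (b+2)F_n(N-b),&z\notin G_1.\end{cases}$$
By (2), $H$ is a core of $S$. So assume that at least $p-1$ terms are off each line. In particular, $|\Sigma(\bar S)|\ge2p$ by (1).

*Few terms outside $K$.* If only $b\le2p-2$ terms lie outside $K$, then $b+1\le n-1$, and
$$|\Sigma(S)|\ge(b+2)F_n(N-b)\ge F_n(N+1).$$
So $\{0\}$ is a core. Assume therefore that at least $2p-1$ terms lie outside $K$.

### 5.2. Splittings and levels

Let $\rho(Q)$ be the maximum length of a regular subsequence of $Q$. Then $\rho(Q)\ge2p-2$ if and only if $Q$ has at least $2p-2$ terms outside $K$ and at least $p-1$ terms off each line. For sufficiency, if some line carries $p-1$ terms, take these and $p-1$ terms off it. Otherwise take all terms outside $K$.

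A *block* is a short subsequence with sum in $K$. A *splitting* is a factorization
$$S=T_1\cdots T_tR$$
in which the $T_i$ are blocks and $\rho(R)\ge2p-2$. A splitting exists, with $t=0$. Fix one with $t$ maximal. Then $R$ has no term in $K$, and
$$\rho(R\setminus B)\le2p-3\quad\text{for every block $B$ in $R$.} \tag{4}$$

Define the integer $r$ by $N=pt+2p-2+r$, so that $|R|\ge2p-2+r$. Put $U=\sigma(T_1)\cdots\sigma(T_t)$. For every zero-sum free sequence $U'$ over $K$, fix a core $H(U')$ for $(K,m)$.

Given $z\in G$, define the *level* $h(c)$ of $c\in V$ by
$$|\Sigma(Sz)\cap\pi^{-1}(c)|=f_m(t)+m\,h(c).$$
We have $F_n(N+1)=p^2f_m(t)+mp(r+1)$. So we need a subgroup $H\subseteq\Sigma(S)$ such that
$$\sum_{c\in V}h(c)\ge p(r+1) \tag{5}$$
for every $z\notin H$.

Suppose that $t+i$ disjoint blocks of $S$ have sequence of sums $U'$. Then $U'$ is zero-sum free over $K$. Let $Q$ be a subsequence of $Sz$ disjoint from these blocks. We use three observations throughout.

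- If $c\in\Sigma(\bar Q)$, then $h(c)\ge i$. Indeed, $\Sigma(Sz)$ contains a translate of $\Sigma(U')$ over $c$.
- If $c$ is a double point of $\Sigma(Q)$ in $\Gamma=G/H(U')$, then $h(c)\ge i+1$. Indeed, $\Sigma(Sz)$ then contains a translate of $\Sigma(U'd)$ over $c$, for some $d\in K\setminus H(U')$.
- The terms of $S$ outside these blocks are zero-sum free in $G/H(U')$, because $H(U')\subseteq\Sigma(U')$.

### 5.3. Case I: $R$ has an $r_0$-admissible subsequence $R_0$ with $r_0\ge r$

Let $H$ be the preimage in $G$ of the group of periods of $\Sigma(R_0)$ in $G/H(U)$. Then
$$H(U)\subseteq H\subseteq\Sigma(R_0)+H(U)\subseteq\Sigma(S).$$
For $z\notin H\cup K$, Proposition 6 gives (5).

Let $z\in K\setminus H$. Then $h\ge1$ on $\Sigma(\bar R_0)$, which gives (5) if $R_0$ is full. Otherwise $r_0=0$, and $R_0$ misses one point and has at most $p-2$ terms on each line. Choose a term $g\notin K$ of $S\setminus R_0$. By (P), $R_0g$ is full. It is disjoint from all but at most one of the blocks, so the missed point has level at least $-1$. Hence $\sum h\ge p^2-2\ge p$, and (5) holds.

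Case I always applies when $r\le0$, with $r_0=0$. So assume from now on that $r\ge1$. Then $R$ is full: use (P) if it is regular, and Cauchy–Davenport if it is not. Hence **$h\ge0$ everywhere**.

Call a line *heavy* if at least $p$ terms of $R$ are on it. Any $p$ terms on a line contain a block.

### 5.4. Case II: there are two heavy lines $\ell_1,\ell_2$

Write $R=R_1R_2W$, where $R_i$ consists of the terms on $\ell_i$. Put $|R_i|=p-1+r_i$ and $|W|=w$. Then $r\le r_1+r_2+w$.

Choose a block $B_i$ in $R_i$, and a subsequence $R_i'$ of $R_i\setminus B_i$ of length $r_i-1$. By (4), $|R_i'W|\le p-2$, so $r_i+w\le p-1$. Put
$$Y_1=\pi\Sigma(R_1'R_2W),\qquad Y_2=\pi\Sigma(R_1R_2'W),\qquad Y_{12}=\pi\Sigma(R_1'R_2'W).$$
Using the extra blocks gives $h\ge1$ on $Y_1\cup Y_2$, and $h\ge2$ on $Y_{12}\subseteq Y_1\cap Y_2$.

By Cauchy–Davenport, $Y_1$ contains $r_1+w$ cosets of $\ell_2$, and $Y_2$ contains $r_2+w$ cosets of $\ell_1$. By (1), $|Y_{12}|\ge r_1(r_2+w)$. Therefore
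$$\begin{aligned}|Y_1\cup Y_2|+|Y_{12}|&\ge p^2-(p-r_1-w)(p-r_2-w)+r_1(r_2+w)\\&=p(r_1+r_2+w)+w(p-r_2-w)\\&\ge p(r_1+r_2+w).\end{aligned} \tag{6}$$

This computation needs only $r_i+w\le p$. If $z\notin K$, adjoin $z$ to both $R_i$ and $R_i'$ when it is on $\ell_i$, and to $W$ when it is on neither line. This increases $r_1+r_2+w$ by one, and (6) gives (5).

To treat $z\in K$, partition $V$ into
$$Y_{12},\qquad Y_1\setminus Y_{12},\qquad Y_2\setminus Y_1,\qquad V\setminus(Y_1\cup Y_2).$$
On each part, our lower bound for $h$ came from one fixed family of blocks. Since $p^2>4(p-1)$, some part has at least $p$ points. Let $U'$ be its sequence of block sums, and take $H=H(U')$. For $z\in K\setminus H$, the lower bound for $h$ rises by one on that part. Together with (6), this gives (5).

### 5.5. Case III: $R$ contains a block, and at most one line is heavy

Choose a block $B$ in $R$, with all terms on the heavy line if there is one. Then $R\setminus B$ is regular. Otherwise the heavy line would remain heavy, and $\rho(R\setminus B)=\rho(R)$ would contradict (4). Hence
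$$p-2+r\le|R\setminus B|\le2p-3,$$
so $r\le p-1$. Let $R'$ be a subsequence of $R\setminus B$ of length $p-2+r$. Put $H_0=H(U)$ and $H_1=H(U\sigma(B))$. We have $h\ge1$ on $\pi\Sigma(R'z)$.

**(a) Some line $\ell$ carries $p-1$ terms of $R'$.** Let $E$ consist of these terms. If $\bar z\notin\ell$, then $\pi\Sigma(R'z)$ contains $r+1$ rows, and (5) holds. So consider $\bar z\in\ell$.

Choose $r$ rows met by $\pi\Sigma(R'\setminus E)$, and call them type 1. Call the other $p-r\ge1$ rows type 0. They are met by $\pi\Sigma(R\setminus E)$.

Let $\delta_i$ be the number of double points of $\Sigma(Ez)$ in $G/H_i$. The levels on a row of type $i$ sum to at least $ip+\delta_i$. It therefore suffices to show
$$r\delta_1+(p-r)\delta_0\ge p.$$

If $E$ is flat in $G/H_i$ for some $i$, take $H=\langle E\rangle+H_i=\Sigma(E)+H_i\subseteq\Sigma(S)$. For $z\notin H$, we have $\delta_i=p$.

Otherwise take $H=H_1$. If $z\in K\setminus H_1$, then $\delta_1=p$. If $z$ is on $\ell$, then Lemma 4, applied to $Ez$ with $A=\{0\}$, gives $\delta_0,\delta_1\ge1$.

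**(b) Every line carries at most $p-2$ terms of $R'$.** If $z\in K\setminus H_1$, then $h\ge2$ on $\pi\Sigma(R')$. By (M), $\sum h\ge2pr\ge p(r+1)$.

If $z\notin K$, then $R'z$ is regular of length $p-1+r$. For $r\le p-2$, (M) gives (5), and we take $H=H_1$.

Let $r=p-1$, and work in $G/H_1$. Suppose that (5) fails for some $z\notin K$. By Lemma 3, $R'z$ then misses exactly one point, and $\Sigma(R'z)$ has no double point. So $R'z$ is flat by Lemma 5. Consequently $H=H_1$ works unless $R'$ is flat.

If $R'$ is flat, it is a zero-sum free sequence in $L=\langle R'\rangle\cong C_p^2$. By the case $m=1$, it has a core $H'$ for $(L,p)$. Let $H$ be the preimage of $H'$ in $G$, so that $H_1\subseteq H\subseteq\Sigma(R')+H_1\subseteq\Sigma(S)$.

If (5) fails for $z\notin K$, then the image of $z$ lies in $L$, because $R'z$ is flat. In $L$ we have $|\Sigma(R'z)|<p^2=F_p(2p-2)$. Hence $z\in H$, as required.

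### 5.6. Case IV: no splitting with $t$ blocks falls under Cases I–III

The remainder of every such splitting contains no block. It is therefore regular, and it has length at most $3p-3$ by (O). Since Case I does not apply, we have $1\le r\le p-2$, and:

> $(\dagger)$ The remainder of every splitting with $t$ blocks contains no block and has at most $r$ terms on each line.

**(a) $m<p$.** Then $K$ is cyclic and $|K|\le m$. Choose $2p-2+r$ terms of $R$. By $(\dagger)$ and (I), they contain a nonempty subsequence $W$ with $\sigma(W)\in K$ and $|W|\le2p-1-r$.

The sequence $U\sigma(W)$ is zero-sum free over $K$, so $t+2\le|K|\le m$. On the other hand, $N\ge n-1$ gives $p(t+2-m)\ge1-r>-p$. Hence
$$t=m-2,\qquad |K|=m,\qquad |\Sigma(U)|\ge m-1,\qquad \Sigma(U\sigma(W))=K.$$

Take $H=H(U)$. For $z\in K\setminus H$, we have $h\ge1$ everywhere, which gives (5).

For $z\notin K$, let $R'$ consist of $2r-1$ terms of $R\setminus W$. Then $R'z$ is regular of length $2r\le2p-4$. By (M), it misses at most $2p(p-1-r)$ points. Over each missed point, $\Sigma(Sz)$ omits at most one element, since $R$ is full. Over the other points it omits none. As $m\ge2$,
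$$|\Sigma(Sz)|\ge p^2m-2p(p-1-r)\ge pm(r+1)=F_n(N+1).$$

**(b) $m\ge p$.** We derive a contradiction.

First, $S$ has no term in $K$. Such a term would lie in some $T_i$. If $|T_i|\ge2$, we could split $T_i$ into two blocks, contradicting the maximality of $t$. If $|T_i|=1$, then $|R|\ge3p-3+r>3p-3$.

Since $N\ge p^2-1$ and there are $p+1$ lines, some line $\ell$ carries at least $p-1>r$ terms of $S$. Among splittings with $t$ blocks, choose one that maximizes the number $a$ of terms of $R$ on $\ell$. By $(\dagger)$, $a\le r$. So some block $T$ of the splitting has a term on $\ell$. Put $Z=RT$. Then $|Z|\ge3p-2+r$.

*Replacing $T$ by any block $T'$ in $Z$ gives another splitting.* Indeed, $T'$ uses a term of $T$, because $R$ contains no block. So $Z\setminus T'$ has at most $r+p-1$ terms on each line. It has at least $2p-2+r$ terms, none in $K$, and hence at least $p-1$ terms off each line. Thus $\rho(Z\setminus T')\ge2p-2$.

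Delete from $Z$ any $a+1$ terms on $\ell$. By the maximality of $a$, what remains contains no block. By (O), $|Z|-a-1\le3p-3$, so $a\ge r$.

Hence $Z$ has at least $r+1$ terms on $\ell$. Lemma 7 now provides a block $T'$ such that the remainder $Z\setminus T'$ violates $(\dagger)$. This contradiction completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

We use induction on $|G|$. Since $|\Sigma(S)|\ge|S|+1$, we need only prove $|\Sigma(S)|\ge f_n(|S|)$. By Theorem 2, we may assume that the Sylow $2$-subgroup of $G$ is not cyclic. Put $K=2G$, $V=G/K\cong C_2^2$ and $m=n/2$.

If $\bar S$ does not generate $V$, then $S$ lies in a proper subgroup, and induction applies. Otherwise write $S=T_1\cdots T_tR$, with $t$ maximal, where each block $T_i$ has one or two terms and sum in $K$, and $\bar R$ generates $V$. Put $U=\sigma(T_1)\cdots\sigma(T_t)$. Since $|S|\le2t+|R|$, it suffices to prove
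$$|\Sigma(S)|\ge4f_m(t)+2m(|R|-2). \tag{7}$$

By maximality, $\bar R$ has one of two forms.

*First form: $\bar R=e_1^{a_1}e_2^{a_2}$, where $(e_1,e_2)$ is a basis and $a_1,a_2\in\{1,2\}$.* Reach the coset $\varepsilon_1e_1+\varepsilon_2e_2$, with $\varepsilon_i\in\{0,1\}$, by using $\varepsilon_i$ terms over $e_i$. Whenever $\varepsilon_i=0$ and $a_i=2$, the two unused terms form an extra block. Over the four cosets there are $2(|R|-2)$ extra blocks in total. Theorem 1 for $K$, applied in each coset, gives (7).

*Second form: $R=g_1g_2g_3$, and the images are the three nonzero elements of $V$.* Put $u=\sigma(R)\in K$, $A=\Sigma(U)$ and $\lambda(d)=|(A+d)\setminus A|$. We use the subadditivity $\lambda(d+d')\le\lambda(d)+\lambda(d')$, a device going back to Erdős and Heilbronn.

Over $0$, the set $\Sigma(S)$ contains $A+\{0,u\}$. Over $\bar g_i$, it contains $A+\{g_i,u-g_i\}$. Since $\sum_i(u-2g_i)=u$,
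$$\begin{aligned}|\Sigma(S)|&\ge4|A|+\lambda(u)+\sum_{i=1}^3\lambda(u-2g_i)\\&\ge4|A|+2\lambda(u)=2|\Sigma(U)|+2|\Sigma(Uu)|.\end{aligned}$$
Both $U$ and $Uu$ are zero-sum free over $K$. By induction, the last expression is at least $2f_m(t)+2f_m(t+1)=4f_m(t)+2m$. This is (7). ∎
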